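\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\crochet}[1]{{\langle #1 \rangle}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
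\renewcommand{\P}{\mathbb{P}}

\title{Decorated Poisson limits of branching random walks\\ under conditions on the intensity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a non-lattice branching random walk, shifted by the median of its minimum, converges to a randomly shifted decorated Poisson point process whenever the Laplace transform of its intensity is finite around the critical parameter. Nothing else is required of the reproduction law. In particular the conditions of $L\log L$ type in Madaule's theorem may fail, and the derivative martingale may vanish in the limit. The same decoration describes the process conditioned on any sublinear deviation of its minimum to the left. When the Laplace transform is finite on $\R_+$, we obtain a necessary and sufficient condition for convergence by shifting without rescaling.
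\end{abstract}

\section{Introduction}

The simplest limit theorem for extremal point processes concerns i.i.d.\ real variables $Y_1,Y_2,\ldots$ whose distribution function satisfies $F(x+y)/F(x)\to\e^y$ as $x\to-\infty$. If $nF(m_n)\to1$, then the points $Y_1-m_n,\ldots,Y_n-m_n$ converge to a Poisson point process with intensity $\e^x\dd x$; see \cite{Res}. The hypothesis bears only on the mean number of points in a half-line, and the centering is a quantile for which no formula is needed. We prove here a theorem with the same two features for branching random walks. Very large families may affect the centering and the shape of the limit, but they turn out to have no bearing on its existence.

The left-most particle of a branching random walk has an asymptotic speed \cite{Ham,Kin,Big76}, and A\"id\'ekon \cite{Aid} proved that it converges in law after a further logarithmic shift. The whole point process near that particle converges to a randomly shifted decorated Poisson point process. This was shown for branching Brownian motion in \cite{ABBS,ABK}, and for branching random walks by Madaule \cite{Mad}. Regimes driven by one large jump are treated in \cite{BHM,CH,BHR}. Bertoin and Yang \cite{BY} studied yet another regime, where every individual has exactly one child at its own location and none to its left. There one has to magnify rather than shift, and the limit is a branching-stable process. These works raise the question of deciding which branching random walks have a limit after a mere shift.

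To go further we need some notation. For a counting measure $\x=\sum_j\delta_{x_j}$ on $\R$, we put $\crochet{\x,f}=\sum_jf(x_j)$, and $y+\x$ is the counting measure with atoms $y+x_j$. Let $(\Z(n))_{n\geq0}$ be a branching random walk started from $\delta_0$, with $\Z(1)=\sum_j\delta_{X_j}$; the number of atoms may be zero or infinite. An individual $v$ has generation $|v|$ and position $V(v)$, and $\cF_n$ is generated by the generations up to $n$. We set
\[
M_n=\inf_{|v|=n}V(v)\qquad\text{and}\qquad\psi(t)=\log\E\crochet{\Z(1),\e^{-t\bullet}},\quad t\geq0.
\]

Madaule considers a non-lattice walk in the boundary case $\psi(1)=\psi'(1)=0$, with $\E\sum_jX_j^2\e^{-X_j}<\infty$. He assumes in addition that $A=\sum_j\e^{-X_j}$ and $\tilde A=\sum_jX_j^+\e^{-X_j}$ satisfy
\begin{equation}\label{E:LlogL}
\E(A\log_+^2A)<\infty\quad\text{and}\quad\E(\tilde A\log_+\tilde A)<\infty.
\end{equation}
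The centering is then $\frac32\log n$, and the random shift is given by the limit of the derivative martingale. Condition \eqref{E:LlogL} is essential to this statement, since Chen \cite{Chen} proved that the limit of the derivative martingale is zero without it. It fails, for instance, when individuals have $N$ children with independent Gaussian displacements, $1<\E(N)<\infty$ and $\E(N\log^2N)=\infty$. Even in this example, we know of no convergence result for the point process.

We make two assumptions, which involve only the intensity measure of $\Z(1)$:
\begin{gather}
\psi\text{ is finite in a neighborhood of }1,\text{ and }\psi(1)=\psi'(1)=0;\label{E:C1}\\
\text{the intensity of }\Z(1)\text{ is not carried by any set }a+d\mathbb Z.\label{E:C2}
\end{gather}
The value $1$ is a normalization: if $\psi$ is finite around some $\theta>0$ with $\theta\psi'(\theta)=\psi(\theta)$, one replaces $X_j$ by $\theta X_j+\psi(\theta)$.

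Our main result, Theorem \ref{T1}, says that under \eqref{E:C1} and \eqref{E:C2},
\[
\Z(n)-m_n\ \Longrightarrow\ \sum_i(P_i+\D_i).
\]
Here $m_n$ is, up to a convergent sequence, the median of $M_n$ given survival. The $P_i$ are the atoms of a Cox process with intensity $W\e^x\dd x$, where $W$ is a fixed point of the smoothing transform, and the $\D_i$ are independent copies of a point process $\D$, the decoration. Moreover, $\D$ is the limit of $\Z(n)-M_n$ conditioned on $M_n\leq x_n$, for any sequence with $1\ll m_n-x_n\ll n$. (Under the classical moment conditions, moderate deviation probabilities are studied in \cite{CL}.)

For supercritical non-lattice walks with $\psi$ finite on $\R_+$, this settles the question above. A non-zero limit can be obtained by shifting if and only if the mean number of children born at the left end of the support of the intensity is less than $1$; see Corollary \ref{C2}. The walks of \cite{BY} lie exactly at this threshold.

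Our theorem does not contain Madaule's, which allows $\psi$ to be infinite near $1$, and we give no formula for $m_n$. Nor can the proofs of \cite{Aid,Mad} be followed, since they compute sharp tail estimates by means of truncated moments. We use instead the observation of Brunet and Derrida \cite{BD} that the extremal process is encoded by the delays between fronts of one recursion started from different initial data. Each front approaches a travelling wave, which yields the Poisson structure. The real difficulty is to prove that the delays converge, or equivalently that the decoration does not keep changing with $n$. Related uniqueness questions are the subject of \cite{CGS} for binary branching Brownian motion, and of a conjecture in \cite{MM}, stated under \eqref{E:LlogL} in the boundary case.

Our tool is a conditioned line of descent, or spine, in the spirit of \cite{CR}. We first use it to show that a fixed shift of time is asymptotically free of cost, as in the strong ratio limit theorem for random walks \cite{CE}. We then take two independent spines and delay one of them so much that they are forced to cross. Comparing them at the crossing shows that they lead to the same decoration. Crossings of paths serve a similar purpose in planar first passage percolation \cite{AW}.

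Section 2 introduces the spine and derives the ratio estimates and the travelling wave. Section 3 contains the precise statement of the theorem, the crossing argument, and the consequences. An appendix lists the recurring notation.

\section{Preliminaries}

We assume \eqref{E:C1} and \eqref{E:C2} everywhere except in Corollary \ref{C2}. Then $\psi$ is strictly convex on its domain, so $\psi(t)>0$ for $t\neq1$, and the process survives with positive probability. We rank the atoms $X_1\leq X_2\leq\ldots$. The formula $\int f\,\dd\mu=\E\crochet{\Z(1),f\e^{-\bullet}}$ defines a centered non-lattice probability measure $\mu$, and we fix $\beta\in(0,1)$ with $\int\e^{3\beta|y|}\mu(\dd y)<\infty$. The constant $C$ may change from line to line.

We quote three facts about branching random walks.
\begin{itemize}
\item[(F1)] If $\psi(0)>0$ and $\psi(t)<\infty$ for some $t>0$, then $M_n/n\to-\inf_{t>0}\psi(t)/t$ a.s.\ on survival \cite{Ham,Kin,Big76}. Under \eqref{E:C1}, this limit is $0$.
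\item[(F2)] Under \eqref{E:C1}, $\crochet{\Z(n),\e^{-\bullet}}\to0$ a.s.\ \cite{Lyo}. Hence $M_n\to\infty$ a.s.
\item[(F3)] Suppose $\psi(t)>0=\psi(1)$ for all $t\in[0,1)$, and $\psi(t)<\infty$ for one such $t$. Then any two finite, nonnegative, non-zero solutions of the equation in law $W=\sum_j\e^{-X_j}W_j$ have the same distribution up to a scale factor \cite[Theorem 3.1]{ABM}. Here the $W_j$ are independent copies of $W$, independent of $\Z(1)$.
\end{itemize}

\subsection{The recursion and its spine}

For measurable $w:\R\to[0,1]$, put $Tw(x)=1-\E\prod_j(1-w(x-X_j))$ and $w_n=T^nw$. By the branching property,
\[
w_n(x)=1-\E\prod_{|v|=n}\bigl(1-w(x-V(v))\bigr).
\]
For $u=\mathbf 1_{[0,\infty)}$ this gives $u_n(x)=\P(M_n\leq x)$.

If the $U_j$ are independent uniform variables on $[0,1]$, independent of $\Z(1)$, then $Tw(x)$ is the probability that $U_j<w(x-X_j)$ for some $j$. Thus $T$ preserves order and commutes with translations. It is also subadditive: if $w\leq\sum_if^i$, then $Tw\leq\sum_iTf^i$. To see this, cover $[0,w(x-X_j))$ by intervals of lengths at most $f^i(x-X_j)$. Finally,
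\begin{equation}\label{E:chernoff}
w\leq C\e^{t\bullet}\quad\Longrightarrow\quad w_n\leq C\e^{t\bullet+n\psi(t)}.
\end{equation}

Let $\cW$ be the set of non-decreasing functions $w:\R\to[0,1]$, not identically zero, such that $w\leq C\e^{t\bullet}$ for some $C$ and some $t>1$. For $w\in\cW$, the functions $h_k(z)=\e^{-z}w_k(z)$ are uniformly bounded, by \eqref{E:chernoff} with $t=1$. Since $w_n(x)\geq w(a)\P(M_n\leq x-a)$ for all $a$, (F1) provides $\eta_w>0$ such that
\begin{equation}\label{E:speed}
\text{for every }\delta>0,\qquad w_n(\delta n)>\eta_w\quad\text{for all large }n.
\end{equation}

When $w_n(x)>0$, we define the \emph{$w$-spine} started from $(n,x)$. It is a Markov chain $\xi_n=x,\xi_{n-1},\ldots,\xi_0$, with law $\P^w_{n,x}$. Given $\xi_k=z$, condition on the event that $U_i<w_{k-1}(z-X_i)$ for some $i$, which has probability $w_k(z)$. Let $Y=X_i$ for the smallest such $i$, and set $\xi_{k-1}=z-Y$. We call $Y$ the step from $(k,z)$. The index runs downwards, and supermartingales and stopping times always refer to this order.

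\begin{lemma}\label{L1} Let $w\in\cW$.
\begin{enumerate}
\item[(i)] Given $\xi_k=z$, the law of $\xi_k-\xi_{k-m}$ has a density with respect to $\mu^{*m}$ which is bounded by $s\mapsto h_{k-m}(z-s)/h_k(z)$.
\item[(ii)] Let $f_K,\ldots,f_n$ be functions with values in $[0,1]$ such that $f_k=Tf_{k-1}$. Then $1\wedge f_k(\xi_k)/w_k(\xi_k)$ is a supermartingale. In particular, for every stopping time $\tau$ with $K\leq\tau\leq n$,
\begin{equation}\label{E:comp}
\frac{f_n(x)}{w_n(x)}\geq\E^w_{n,x}\left(1\wedge\frac{f_\tau(\xi_\tau)}{w_\tau(\xi_\tau)}\right).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The intensity of $\Z(1)$ is $\e^y\mu(\dd y)$, so the law of the step from $(k,z)$ is at most $w_k(z)^{-1}w_{k-1}(z-y)\e^y\mu(\dd y)$. This is (i) for $m=1$, and the bounds telescope.

Given $\Z(1)$ and the selected index $i$, the variable $U_i$ is uniform on the interval $[0,w_{k-1}(z-X_i))$. Now $f_k(z)$ is at least the probability that an index $i$ is selected and satisfies $U_i<f_{k-1}(z-X_i)$. Hence
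\[
f_k(z)\geq w_k(z)\,\E\left(1\wedge\frac{f_{k-1}(z-Y)}{w_{k-1}(z-Y)}\right).
\]
The last expectation is at most $1$, and (ii) follows.
\end{proof}

The next lemma is the source of all our estimates. If $h_n(x)$ is not exponentially small, the spine must behave like a free random walk on most blocks of time, and $h$ is almost constant around such a block.

\begin{lemma}\label{L2}
Let $w\in\cW$, $j\in\mathbb Z$, $y\in\R$ and $\eps>0$. There is $c>0$ such that, for all large $n$ and all $x$ with $w_n(x)\geq\e^{x-cn}$,
\[
w_{n+j}(x+y)\geq\e^{-4\eps}(1\wedge\e^y)\,w_n(x).
\]
\end{lemma}

\begin{proof}
By \eqref{E:C2}, the differences of points in the support of $\mu$ generate a dense subgroup of $\R$. We can therefore find integers $\ell,\ell'\geq1$ with $\ell-\ell'=j$, and intervals $I,I'$ with $\mu^{*\ell}(I)>0$ and $\mu^{*\ell'}(I')>0$, such that
\[
0\leq s'-s+y\leq\eps\qquad\text{for all }s\in I,\ s'\in I'.
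\]
Put $B=\ell\vee\ell'$, $H_k=h_k(\xi_k)^{-1/2}$, and
\[
\cT=\{(k,z):\ k+j\geq0,\ w_{k+j}(z+y)\geq\e^{y-3\eps}w_k(z)\}.
\]

Consider the spine started from a point $(k,z)$. For $m\leq k$, let $\rho_m$ be the density in Lemma \ref{L1}(i) and $a_m\geq\rho_m$ its bound. Then
\begin{equation}\label{E:hell}
\E(H_{k-m})/H_k=\int\frac{\rho_m}{\sqrt{a_m}}\,\dd\mu^{*m}\leq\int\sqrt{\rho_m}\,\dd\mu^{*m}\leq1,
\end{equation}
so $H$ is a supermartingale. We claim that for some $\eta>0$, not depending on $k\geq B$ or $z$,
\begin{equation}\label{E:block}
\E\bigl(H_{k-B};\ (k-\ell,\xi_{k-\ell})\notin\cT\bigr)\leq(1-\eta)H_k.
\end{equation}

We may assume that $\E(H_{k-B})>(1-\eta)H_k$. Then for $m\in\{\ell,\ell'\}$ the left-hand side of \eqref{E:hell} exceeds $1-\eta$, whence
\[
\int(\sqrt{\rho_m}-1)^2\dd\mu^{*m}\leq2\eta\quad\text{and}\quad\int\Bigl|\sqrt{\rho_m}-\frac{\rho_m}{\sqrt{a_m}}\Bigr|\dd\mu^{*m}\leq\eta.
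\]
Call $s$ good for $m$ if $\rho_m(s)$ and $a_m(s)$ both lie in $[\e^{-\eps},\e^\eps]$. When $\eta$ is small enough, Markov's inequality shows that the points good for $\ell$ carry at least half of $\mu^{*\ell}(I)$, and that some $s'\in I'$ is good for $\ell'$. For every $s\in I$ which is good for $\ell$, monotonicity gives
\begin{align*}
w_{k-\ell+j}(z-s+y)&\geq w_{k-\ell'}(z-s')\geq\e^{z-s'-\eps}h_k(z)\\
&\geq\e^{s-s'-2\eps}w_{k-\ell}(z-s)\geq\e^{y-3\eps}w_{k-\ell}(z-s).
\end{align*}
Thus $(k-\ell,z-s)\in\cT$, and
\[
\E\bigl(H_{k-\ell};\ (k-\ell,\xi_{k-\ell})\in\cT\bigr)\geq\tfrac12\e^{-3\eps/2}\mu^{*\ell}(I)H_k.
\]
As $H$ is a supermartingale, \eqref{E:block} follows, after decreasing $\eta$ if necessary.

We iterate \eqref{E:block} over $\lfloor n/B\rfloor$ blocks. Since $H$ is bounded below by a positive constant, the spine from $(n,x)$ avoids $\cT$ with probability at most $Ch_n(x)^{-1/2}(1-\eta)^{\lfloor n/B\rfloor}$. With $c=\eta/B$, this tends to $0$ uniformly over those $x$ with $h_n(x)\geq\e^{-cn}$. It remains to apply \eqref{E:comp} to $f_k=w_{k+j}(\bullet+y)$, stopping on the first visit to $\cT$, or at time $0\vee(-j)$ if there is none.
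\end{proof}

\subsection{The leading edge and the travelling wave}

We first check that Lemma \ref{L2} applies whenever $x=o(n)$.

\begin{lemma}\label{L3} Let $w\in\cW$.
\begin{enumerate}
\item[(i)] For every $t>1$ and every sufficiently small $\delta>0$, one has $w_n(-\delta n)\geq\e^{-t\delta n}$ for all large $n$.
\item[(ii)] If $n\to\infty$ and $x/n\to0$, then $w_n(x)\geq\e^{x-o(n)}$, and for fixed $j$ and $y$,
\[
1\wedge\e^y-o(1)\leq w_{n+j}(x+y)/w_n(x)\leq1\vee\e^y+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $1<t'<t$. By Lemma \ref{L2}, there is $c>0$ such that $w_n(z-1)\geq\e^{-t'}w_n(z)$ when $n$ is large and $w_n(z)\geq\e^{z-cn}$. Let $(t+1)\delta<c$, and choose $\delta'\in(0,\delta)$ with $t'(\delta+\delta')<t\delta$. Starting from \eqref{E:speed}, induction on $i$ gives $w_n(\delta'n-i)\geq\eta_w\e^{-t'i}$ for all $i\leq\lceil(\delta+\delta')n\rceil$, provided $n$ is large. This proves (i), and hence the first assertion of (ii). The two inequalities follow from Lemma \ref{L2}, used at $(n,x)$ and at $(n+j,x+y)$.
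\end{proof}

The \emph{leading edge} is described by the sets
\[
\cL^w_\delta=\{(n,x):\ n\geq1/\delta,\ |x|\leq\delta n,\ w_n(x)\leq\delta\}.
\]
We write $(n,x)\to\partial$ when $n\to\infty$, $x/n\to0$ and $w_n(x)\to0$. So a limit as $(n,x)\to\partial$ is a uniform limit on $\cL^w_\delta$ as $\delta\to0$.

\begin{lemma}\label{L4}
Let $w\in\cW$ and $j\in\mathbb Z$. As $(n,x)\to\partial$, the ratio $w_{n+j}(x+y)/w_n(x)$ tends to $\e^y$, locally uniformly in $y$.
\end{lemma}

\begin{proof}
By Helly's theorem and Lemma \ref{L3}(ii), every sequence tending to $\partial$ has a subsequence along which these ratios converge for all $j$ and $y$. The limit $g(y)$ does not depend on $j$, $g(0)=1$, and $\log g$ is Lipschitz. Divide the identity $w_{n+1}(x+y)=Tw_n(x+y)$ by $w_n(x)$, which tends to $0$. Fatou's lemma gives $g(y)\geq\E\sum_ig(y-X_i)$. In other words, $\tilde g=\e^{-\bullet}g$ satisfies $\tilde g\geq\tilde g*\mu$.

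A centered non-lattice random walk visits every open interval infinitely often, and a positive supermartingale converges. Hence the continuous function $\tilde g$ is constant. Local uniformity follows from monotonicity in $y$.
\end{proof}

We also need a bound which holds for all shifts and compares different initial data.

\begin{lemma}\label{L5}
Let $f,w\in\cW$ and $\eps>0$. There are $C$ and $\delta>0$ such that
\[
f_{n+j}(x+y)\leq C\e^{y+\eps(|y|+|j|)}w_n(x)\qquad\text{for all }(n,x)\in\cL^w_\delta,\ j\geq-n,\ y\in\R.
\]
\end{lemma}

\begin{proof}
Suppose first that $f=w$. By Lemmas \ref{L3} and \ref{L4}, there is $\delta_1\in(0,1)$ such that, for $k\geq1/\delta_1$ and $|z|\leq\delta_1k$,
\[
w_{k\pm1}(z)\leq\e^\eps w_k(z),\qquad w_k(z+1)\leq\e^{1+\eps}w_k(z),
\]
and also $w_k(z-1)\leq\e^{-1+\eps}w_k(z)$ if $w_k(z)\leq\delta_1$. Take $\delta\leq\delta_1/4$ so small that $w_n(x)\geq\e^{x-\eps\delta_1n/4}$ on $\cL^w_\delta$. If $|y|+|j|\leq\delta_1n/4$, we move by unit steps, first in space and then in time; monotonicity takes care of the rounding of $y$. Otherwise,
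\[
w_{n+j}(x+y)\leq C\e^{x+y}\leq C\e^{y+\eps\delta_1n/4}w_n(x)\leq C\e^{y+\eps(|y|+|j|)}w_n(x).
\]

In general, $f\leq C\e^{t\bullet}$ with $t>1$. Take $t'\in(1,t)$. Lemma \ref{L3}(i) gives $\gamma_1>0$ with $w_i(-\gamma_1i)\geq\e^{-t'\gamma_1i}$ for large $i$. Choose $\gamma_2<\gamma_1$ with $t\gamma_2>t'\gamma_1$, and put $\gamma=\gamma_1-\gamma_2$. For $i$ large and $-\gamma_2i\leq z\leq-\gamma_2(i-1)$,
\[
f(z)\leq C\e^{-t\gamma_2(i-1)}\leq w_i(-\gamma_1i)\leq w_i(z-\gamma i).
\]
On the remaining half-line, $f\leq Cw(\bullet+a)$ for some integer $C$ and some $a$. By subadditivity, for every $k\geq0$,
\[
f_k\leq Cw_k(\bullet+a)+\sum_{i\geq1}w_{k+i}(\bullet-\gamma i).
\]
We apply the first case to each term. The resulting series converges as soon as $\eps(1+\gamma)<\gamma$, which we may assume.
\end{proof}

Lemma \ref{L5} shows that the meaning of $(n,x)\to\partial$ does not depend on $w$, and that $f_n(x)/w_n(x)$ then stays bounded away from $0$ and $\infty$. Next, by Lemma \ref{L1}(i), the step of the $w$-spine from $(n,x)$ has a density at most $\e^yw_{n-1}(x-y)/w_n(x)$ with respect to $\mu$. This bound tends to $1$ as $(n,x)\to\partial$, and it is at most $C\e^{\beta|y|}$ on some $\cL^w_\delta$. By dominated convergence, we get:
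\begin{equation}\label{E:step}
\begin{gathered}
\text{as }(n,x)\to\partial,\text{ the law of the step }Y\text{ tends to }\mu\text{ in total variation,}\\
\text{and }\E(\e^{2\beta|Y|})\text{ remains bounded.}
\end{gathered}
\end{equation}

We can now identify the shape of the front. The construction of $W$ below is the usual one by multiplicative martingales, as in \cite{BK,ABM}.

\begin{lemma}\label{L6}
There is a finite $\cF_\infty$-measurable variable $W\geq0$, positive a.s.\ exactly on survival, such that $\Phi(x)=1-\E\exp(-W\e^x)$ has the following properties.
\begin{enumerate}
\item[(i)] $\Phi(x+y)/\Phi(x)\to\e^y$ as $x\to-\infty$, and
\[
\prod_{|v|=k}\bigl(1-\Phi(x-V(v))\bigr)=\E\bigl(\exp(-W\e^x)\mid\cF_k\bigr).
\]
\item[(ii)] For every $w\in\cW$, there is a sequence $m_n(w)$ with $m_{n+1}(w)-m_n(w)\to0$ such that $w_n(m_n(w)+\bullet)\to\Phi$ uniformly. Moreover, $w_n(m_n(w)+y)\leq C\e^{y+\beta|y|}$ for all $y$ and all large $n$.
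\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w$, take $\delta$ from Lemma \ref{L5} with $f=w$ and $\eps=\beta$, and let $0<\eta<\delta\wedge\eta_w$. Put $b_n=\inf\{x:w_n(x)\geq\eta\}$. Then $b_n=o(n)$ by \eqref{E:chernoff} and \eqref{E:speed}, and $w_n(b_n)\to\eta$ by Lemma \ref{L3}(ii). Hence $(n,b_n)\in\cL^w_\delta$ for large $n$, and
\begin{equation}\label{E:dom}
w_n(b_n+y)\leq C\e^{y+\beta|y|}\qquad\text{for all }y.
\end{equation}

Let $\phi$ be a pointwise limit of $w_n(b_n+\bullet)$ along a subsequence. It is positive, with $\phi(0)=\eta$ and $\phi(-\infty)=0$. By Lemma \ref{L3}(ii), $w_{n+1}(b_n+\bullet)$ has the same limit. Since $\sum_j\e^{-X_j+\beta|X_j|}<\infty$ a.s., \eqref{E:dom} lets us pass to the limit in the recursion, so that $\phi=T\phi$. Lemma \ref{L4} shows that $\phi(x+y)/\phi(x)\to\e^y$ as $x\to-\infty$.

For each $x$, $\Pi_k(x)=\prod_{|v|=k}(1-\phi(x-V(v)))$ is thus a bounded martingale. By (F2),
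\[
-\log\Pi_k(x)=(1+o(1))\,\e^x\sum_{|v|=k}\phi(-V(v))\qquad\text{a.s.}
\]
So the sum has an a.s.\ limit $W$, and $\Pi_k(x)\to\exp(-W\e^x)$. In particular $\phi(x)=1-\E\exp(-W\e^x)$. The variable $W$ is finite because $\phi(-\infty)=0$, and the identity $\phi=T\phi$ says that it solves the equation in (F3). Consequently $\P(W=0)<1$ is a fixed point of the generating function of the number of children, so it is the extinction probability. Clearly $W=0$ on extinction.

We fix one such pair and call it $(\Phi,W)$; it satisfies (i). By (F3), every $\phi$ obtained as above, from any $w$ and any subsequence, is a translate of $\Phi$. The translation is determined by $\phi(0)=\eta$. With $m_n(w)=b_n-\Phi^{-1}(\eta)$, we therefore have $w_n(m_n(w)+\bullet)\to\Phi$ pointwise. The convergence is uniform, because these functions are monotone, $\Phi$ is continuous, and $w_n\leq\P(\Z(n)\neq0)\to\Phi(\infty)$. Finally, $w_{n+1}(m_n(w)+\bullet)$ also converges to $\Phi$, which is strictly increasing. Hence $m_{n+1}(w)-m_n(w)\to0$.
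\end{proof}

\section{A decorated Poisson limit theorem}

From now on $m_n=m_n(u)$. For $r>0$, let $\cM_r$ be the space of counting measures $\x$ on $\R$ with $\crochet{\x,\e^{-r\bullet}}<\infty$. As in \cite{BY}, convergence in $\cM_r$ means weak convergence of the finite measures $\e^{-r\bullet}\x$; it is stronger than vague convergence.

\begin{theorem}\label{T1}
Assume \eqref{E:C1} and \eqref{E:C2}, and let $m_n$ and $W$ be given by Lemma \ref{L6}. There is a point process $\D$ on $\R_+$, with an atom at $0$, such that the following holds for every $r>1$.
\begin{enumerate}
\item[(i)] In the sense of weak convergence on $\cM_r\times\R_+$,
\[
\lim_{n\to\infty}\bigl(\Z(n)-m_n,\,W\bigr)=\Bigl(\sum_i(P_i+\D_i),\,W\Bigr).
\]
Here, given $W$, the $P_i$ are the atoms of a Poisson point process with intensity $W\e^x\dd x$, and the $\D_i$ are i.i.d.\ copies of $\D$, independent of $W$ and the $P_i$.
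\item[(ii)] Let $x_n=o(n)$ with $m_n-x_n\to\infty$. Conditionally on $M_n\leq x_n$, the pair $(x_n-M_n,\Z(n)-M_n)$ converges in law on $\R_+\times\cM_r$ to $(\mathbf e,\D)$, where $\mathbf e$ is a standard exponential variable independent of $\D$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{L6}, the difference between $m_n$ and the median of $M_n$ given survival converges. If \eqref{E:LlogL} holds as well, comparison with \cite{Aid} shows that $m_n-\frac32\log n$ converges.
\end{remark}

The proof amounts to showing that $w_n(x)/u_n(x)$ has a limit as $(n,x)\to\partial$. As a first step, we show that a spine started in the leading edge remains there until its last few steps, and that it approaches the origin from far away.

\begin{lemma}\label{L7}
For $w\in\cW$ and $\delta,B>0$,
\begin{gather}
\lim_{K\to\infty}\ \limsup_{(n,x)\to\partial}\ \P^w_{n,x}\bigl((k,\xi_k)\notin\cL^w_\delta\text{ for some }K\leq k\leq n\bigr)=0,\label{E:loc}\\
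\lim_{k\to\infty}\ \limsup_{(n,x)\to\partial}\ \P^w_{n,x}(\xi_k\geq-B)=0.\label{E:far}
\end{gather}
\end{lemma}

\begin{proof}
We begin with exits to the left. Fix $\delta'>0$. As $\psi'(1)=0$, we can choose $t'>1$ so close to $1$ that $w\leq C\e^{t'\bullet}$ and that, with $t=(1+t')/2$, the number $\gamma=((t'-t)\delta'-\psi(t'))/t$ is positive. Let $f=1\wedge C\e^{t\bullet}\in\cW$. By \eqref{E:chernoff}, $w_k(z)\leq f(z-\gamma k)$ for all $z\leq-\delta'k$. Apply \eqref{E:comp} at time $k$ to the sequence $(f_{i-k}(\bullet-\gamma k))_{i\geq k}$, and then Lemma \ref{L5} with a small $\eps$. This gives
\begin{equation}\label{E:left}
\P^w_{n,x}(\xi_k\leq-\delta'k)\leq\frac{f_{n-k}(x-\gamma k)}{w_n(x)}\leq C\e^{-\gamma k/2},
\end{equation}
for all $k\leq n$ and all $(n,x)$ in a fixed set $\cL^w_{\delta_0}$.

We turn to exits to the right, and may assume $\delta<\eta_w$. Let $E$ be the event that $w_k(\xi_k)>\delta$ for some $K\leq k\leq n$. Let $\tau$ be the first such time, with $\tau=K$ off $E$. Consider the supermartingale $r_k=w_k(\xi_k-1)/w_k(\xi_k)$. By Lemma \ref{L4}, $r_n\to\e^{-1}$ as $(n,x)\to\partial$.

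Strict concavity of $s\mapsto1-\e^{-s}$ gives $\Phi(z-1)/\Phi(z)>\e^{-1}$ for every $z$, and this ratio is continuous with limit $1$ at $+\infty$. By Lemma \ref{L6}(ii), there is thus $\kappa>0$, depending on $\delta$ only, such that $r_\tau\geq\e^{-1}+\kappa$ on $E$ when $K$ is large.

Given $\eps\in(0,\e^{-1})$, Lemma \ref{L3}(ii) provides $\delta'>0$ such that $r_K\geq\e^{-1}-\eps$ when $|\xi_K|\leq\delta'K$ and $K$ is large. Off $E$, the inequality $\xi_K\leq\delta'K$ holds automatically for large $K$, by \eqref{E:speed}. Optional stopping and \eqref{E:left} now yield
\[
r_n\geq(\e^{-1}+\kappa)\P^w_{n,x}(E)+(\e^{-1}-\eps)\bigl(1-\P^w_{n,x}(E)-C\e^{-\gamma K/2}\bigr).
\]
Hence $\limsup_K\limsup_{(n,x)\to\partial}\P^w_{n,x}(E)\leq\eps/\kappa$, and $\eps$ is arbitrary. Off $E$ and for large $K$, \eqref{E:speed} also gives $\xi_k\leq\delta k$ for all $K\leq k\leq n$. Summing \eqref{E:left} over $k\geq K$ with $\delta'=\delta$ completes the proof of \eqref{E:loc}.

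Finally, fix $z>0$. By Lemma \ref{L3}(i), $p=w_j(-B-z)$ is positive for some $j$. If $\xi_k\geq-B$ and $w_k(\xi_k)\leq p$, then $w_j(\xi_k-z)\geq w_k(\xi_k)$. So \eqref{E:comp} and Lemma \ref{L4} give
\[
\P^w_{n,x}\bigl(\xi_k\geq-B,\ w_k(\xi_k)\leq p\bigr)\leq\frac{w_{n-k+j}(x-z)}{w_n(x)}\longrightarrow\e^{-z}.
\]
We combine this with \eqref{E:loc} for $\delta=p$, and let $z\to\infty$ to get \eqref{E:far}.
\end{proof}

The following lemma is the heart of the proof. Note that $x$ and $x'$ may be very far apart.

\begin{lemma}\label{L8}
Let $f,g\in\cW$. If $(n,x)\to\partial$ and $(n,x')\to\partial$, then
\[
\frac{g_n(x)}{f_n(x)}\cdot\frac{f_n(x')}{g_n(x')}\longrightarrow1.
\]
\end{lemma}

\begin{proof}
Exchanging $f$ and $g$ inverts the product, and so does exchanging $x$ and $x'$. It is therefore enough to show that the lower limit is at least $1$ along sequences with $x\leq x'$. By Lemma \ref{L5}, we may assume that the two factors converge in $(0,\infty)$. Translating $g$ by $y$ multiplies these limits by $\e^y$ and $\e^{-y}$, by Lemma \ref{L4}. So we may assume that they have the same value $a$, and we must prove that $a\geq1$.

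We first fix constants. If $Y,Y'$ are independent with law $\mu$, then $\E(\e^{-\beta(Y-Y')})>1$ by Jensen's inequality. By monotone convergence and \eqref{E:step}, there are thus positive constants $L_0,c_0,C_0,\delta_0$ with the following property. Whenever $Y$ is a step of the $f$-spine from a point of $\cL^f_{\delta_0}$, and $Y'$ is an independent step of the $g$-spine from a point of $\cL^g_{\delta_0}$,
\begin{equation}\label{E:drift}
\E\bigl(\e^{-\beta(Y-Y')}\wedge\e^{\beta L_0}\bigr)\geq1+c_0\quad\text{and}\quad\E\bigl(\e^{-2\beta(Y-Y')}\bigr)\leq C_0.
\end{equation}
Given $\eps\in(0,1/4)$, we choose in turn:
\begin{itemize}
\item $L\geq L_0$ such that $C_0\e^{-\beta L}/c_0\leq\eps$;
\item $\delta\leq\delta_0$ such that $w_k(z+y)\geq(1-\eps)\e^yw_k(z)$ for $w\in\{f,g\}$, $(k,z)\in\cL^w_\delta$ and $|y|\leq L+1$, by Lemma \ref{L4};
\item $K$ such that the upper limit in \eqref{E:loc} is less than $\eps$ for both $f$ and $g$;
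\item $J$ such that the upper limit in \eqref{E:far} is less than $\eps$ for $w=g$, $B=\delta K$ and $k=K+J$.
\end{itemize}

Let $\xi$ be the $f$-spine from $(n,x)$, and $\xi'$ an independent $g$-spine from $(n+J,x')$. Note that $(n+J,x')\to\partial$. We run them simultaneously and follow the gap
\[
G_k=\xi'_{k+J}-\xi_k,\qquad k=n,n-1,\ldots,K,
\]
which starts from $G_n=x'-x\geq0$. Let $\tau$ be the first $k$ at which $G_k\leq L$, or $(k,\xi_k)\notin\cL^f_\delta$, or $(k+J,\xi'_{k+J})\notin\cL^g_\delta$, or $k=K$.

The spines are unlikely to jump over each other at time $\tau$. Indeed, put $F_k=1\wedge\e^{-\beta G_k}$. For $k>\tau$ we have $G_k>L$, and $G_{k-1}=G_k+Y-Y'$ with $Y,Y'$ as in \eqref{E:drift}. So the conditional expectation of $F_{k-1}$ is at least $(1+c_0)F_k$. Since $0\leq F\leq1$, it follows that $\E\sum_{\tau<k\leq n}\e^{-\beta G_k}\leq1/c_0$. By the second inequality in \eqref{E:drift},
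\[
\P(G_\tau<0)\leq C_0\,\E\sum_{\tau<k\leq n}\e^{-2\beta G_k}\leq C_0\e^{-\beta L}/c_0\leq\eps.
\]

Let $\Omega$ be the event that $G_\tau\geq0$, that $\xi'_{K+J}<-\delta K$, and that $(k,\xi_k)\in\cL^f_\delta$ and $(k+J,\xi'_{k+J})\in\cL^g_\delta$ for all $K\leq k\leq n$. Far enough along our sequence, $\P(\Omega)\geq1-4\eps$. On $\Omega$ we have $\xi_K\geq-\delta K$, hence $G_K<0$. The spines have thus changed order, and $0\leq G_\tau\leq L$.

Now set
\[
R=\frac{g_{\tau+J}(\xi_\tau-1)}{f_\tau(\xi_\tau)}\qquad\text{and}\qquad R'=\frac{f_\tau(\xi'_{\tau+J}-1)}{g_{\tau+J}(\xi'_{\tau+J})}.
\]
On $\Omega$, the choice of $\delta$ gives
\[
RR'=\frac{g_{\tau+J}(\xi_\tau-1)}{g_{\tau+J}(\xi'_{\tau+J})}\cdot\frac{f_\tau(\xi'_{\tau+J}-1)}{f_\tau(\xi_\tau)}\geq(1-\eps)^2\e^{-G_\tau-1}\e^{G_\tau-1}=(1-\eps)^2\e^{-2}.
\]
As $2/\e<1$, it follows that $(1\wedge R)+(1\wedge R')\geq2(1-\eps)/\e$ on $\Omega$.

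On the other hand, the supermartingales of Lemma \ref{L1}(ii) remain supermartingales in the joint filtration, by independence. Therefore
\[
\E(1\wedge R)\leq\frac{g_{n+J}(x-1)}{f_n(x)}\qquad\text{and}\qquad\E(1\wedge R')\leq\frac{f_n(x'-1)}{g_{n+J}(x')}.
\]
Since $J$ is fixed, both right-hand sides tend to $a/\e$ by Lemma \ref{L4}. We conclude that $a\geq(1-\eps)(1-4\eps)$, and let $\eps\to0$.
\end{proof}

Convergence of the delays between fronts follows at once.

\begin{corollary}\label{C1}
For every $w\in\cW$ there is $c(w)\in(0,\infty)$ such that
\[
\lim_{(n,x)\to\partial}\frac{w_n(x)}{u_n(x)}=c(w)\qquad\text{and}\qquad\lim_{n\to\infty}\bigl(m_n-m_n(w)\bigr)=\log c(w).
\]
Moreover $c(w(\bullet+y))=\e^yc(w)$.
\end{corollary}

\begin{proof}
Let $c(w)$ be the upper limit of the ratio, which is finite and positive by Lemma \ref{L5}. Its behavior under translation follows from Lemma \ref{L4}, so we may assume $c(w)\leq1$. Fix $\eps\in(0,1)$. By Lemma \ref{L8}, there is $\delta>0$ such that, for every $k$, the infimum of $w_k/u_k$ over $\{z:(k,z)\in\cL^u_\delta\}$ is at least $1-\eps$ times its supremum. So there are arbitrarily large $k$ for which this infimum is at least $(1-\eps)^2c(w)$. Apply \eqref{E:comp} to the $u$-spine at such a time $k$, large enough for \eqref{E:loc} to take effect. We get
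\[
\liminf_{(n,x)\to\partial}w_n(x)/u_n(x)\geq(1-\eps)^3c(w),
\]
which proves the first limit.

Suppose next that $m_n-m_n(w)\to\ell\in[-\infty,\infty]$ along a subsequence. Then $w_n(m_n+x)/u_n(m_n+x)\to\Phi(x+\ell)/\Phi(x)$ for each $x$. By the first limit, the last ratio tends to $c(w)$ as $x\to-\infty$. Lemma \ref{L6}(i) then forces $\ell=\log c(w)$.
\end{proof}

It remains to translate Corollary \ref{C1} into the language of point processes.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\cH$ be the set of non-zero, bounded, continuous, non-increasing functions $\varphi:\R\to\R_+$ which vanish on some half-line $[a,\infty)$. The maps $\x\mapsto\crochet{\x,\varphi}$ are continuous on $\cM_r$. Their Laplace transforms determine the law of a point process, since $\cH$ is a convex cone and every compactly supported $C^1$ function is a difference of two of its elements. Note also that for $1<r'<r$, the sets $\{\x:\crochet{\x,\e^{-r'\bullet}}\leq A\}$ are relatively compact in $\cM_r$. So tightness of the variables $\crochet{\cdot,\e^{-r\bullet}}$ for every $r>1$ implies tightness in every $\cM_r$ with $r>1$.

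If $\varphi\in\cH$, or if $\varphi=\lambda\e^{-r\bullet}$ with $\lambda>0$ and $r>1$, then $w^\varphi=1-\e^{-\varphi(-\bullet)}$ belongs to $\cW$, and
\[
w^\varphi_n(x)=1-\E\exp\bigl(-\crochet{\Z(n)-x,\varphi}\bigr).
\]
In the second case, translation shows that $c(w^\varphi)=c_r\lambda^{1/r}$ for some constant $c_r\in(0,\infty)$.

We start with (ii). As $(n,x)\to\partial$,
\[
\E\bigl(\e^{-\crochet{\Z(n)-x,\varphi}}\mid M_n\leq x\bigr)=\frac{(w^\varphi\vee u)_n(x)-w^\varphi_n(x)}{u_n(x)}\longrightarrow c(w^\varphi\vee u)-c(w^\varphi).
\]
For $\varphi=\lambda\e^{-r\bullet}$, the limit is at least $1-c_r\lambda^{1/r}$, which gives tightness. Taking $\varphi\in\cH$, we see that the conditional law of $\Z(n)-x$ has a weak limit as $(n,x)\to\partial$. This limit is carried by measures with an atom in $(-\infty,0]$. The position of the left-most atom is continuous on $\cM_r\setminus\{0\}$. Hence the conditional law of $(x-M_n,\Z(n)-M_n)$ converges to that of some pair $(\mathbf e,\D)$.

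For $y\geq0$ we also have $(n,x-y)\to\partial$, and $u_n(x-y)/u_n(x)\to\e^{-y}$. So for bounded continuous $F$,
\[
\E\bigl(F(\Z(n)-M_n)\mathbf 1_{\{x-M_n\geq y\}}\mid M_n\leq x\bigr)\longrightarrow\e^{-y}\,\E F(\D).
\]
Thus $\mathbf e$ is standard exponential and independent of $\D$. This proves (ii), because the assumptions on $x_n$ mean that $(n,x_n)\to\partial$.

If $\varphi\in\cH$ vanishes on $[a,\infty)$, then $\crochet{\Z(n)-x,\varphi}=0$ unless $M_n\leq x+a$. Conditioning on this event and using (ii), we obtain
\begin{equation}\label{E:cD}
c(w^\varphi)=\e^a\,\E\bigl(1-\e^{-\crochet{a-\mathbf e+\D,\varphi}}\bigr)=\int_\R\e^z\,\E\bigl(1-\e^{-\crochet{z+\D,\varphi}}\bigr)\dd z.
\end{equation}

We now prove (i). For fixed $k$, Lemma \ref{L6}(ii) and Corollary \ref{C1} show that $w^\varphi_{n-k}(m_n+y)\to\Phi(y+\log c(w^\varphi))$, with domination by $C\e^{y+\beta|y|}$. Since $\sum_{|v|=k}\e^{-V(v)+\beta|V(v)|}<\infty$ a.s., Lemma \ref{L6}(i) gives, almost surely,
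\[
\E\bigl(\e^{-\crochet{\Z(n)-m_n,\varphi}}\mid\cF_k\bigr)=\prod_{|v|=k}\bigl(1-w^\varphi_{n-k}(m_n-V(v))\bigr)\longrightarrow\E\bigl(\e^{-c(w^\varphi)W}\mid\cF_k\bigr).
\]
By approximation in $L^1$, for every bounded $\cF_\infty$-measurable variable $\zeta$,
\begin{equation}\label{E:final}
\E\bigl(\zeta\,\e^{-\crochet{\Z(n)-m_n,\varphi}}\bigr)\longrightarrow\E\bigl(\zeta\,\e^{-c(w^\varphi)W}\bigr).
\end{equation}
Taking $\zeta=1$ and $\varphi=\lambda\e^{-r\bullet}$ with $\lambda\to0$ gives tightness. For $\varphi\in\cH$, \eqref{E:cD} shows that $\e^{-c(w^\varphi)W}$ is the conditional Laplace functional of $\sum_i(P_i+\D_i)$ given $W$. Taking for $\zeta$ a function of $W$ identifies the limit.
\end{proof}

\begin{remark}
Formula \eqref{E:final} with $\varphi=\lambda\e^{-r\bullet}$ is a stable limit theorem for the partition function at low temperature. For every $r>1$, $\e^{rm_n}\sum_{|v|=n}\e^{-rV(v)}$ converges in law to $(c_rW)^r\Sigma$, where $\Sigma$ is independent of $W$ and $\E(\e^{-\lambda\Sigma})=\exp(-\lambda^{1/r})$.
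\end{remark}

We end with the criterion announced in the Introduction, in which \eqref{E:C1} is no longer assumed.

\begin{corollary}\label{C2}
Assume \eqref{E:C2}, that $\psi(0)>0$, and that $\psi$ is finite on $\R_+$. Let $\gamma$ be the infimum of the support of the intensity of $\Z(1)$. Set $p=\E\bigl(\Z(1)(\{\gamma\})\bigr)$, with $p=0$ if $\gamma=-\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $p<1$;
\item[(ii)] for some $r>0$ and some real sequence $(a_n)$, $\Z(n)-a_n$ converges in law on $\cM_r$ to a point process which is not a.s.\ zero.
\end{enumerate}
\end{corollary}

\begin{proof}
The ratio $\psi(t)/t$ tends to $\infty$ as $t\to0$, and to $-\gamma$ as $t\to\infty$. If $\gamma$ is finite, then moreover $\psi(t)+\gamma t\to\log p$. So when $p<1$, the ratio attains its minimum at some $\theta\in(0,\infty)$, where $\theta\psi'(\theta)=\psi(\theta)$. Theorem \ref{T1} applies to the displacements $\theta X_j+\psi(\theta)$, and gives (ii).

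Conversely, suppose that $p\geq1$ and that $\Z(n)-a_n$ converges to $\X$ as in (ii). We may assume $\gamma=0$. Then $0\leq\psi\leq\psi(0)$, so $M_n/n\to0$ on survival by (F1). Since $M_n-a_n$ converges in law on $(-\infty,\infty]$, this forces $\liminf(a_{n+1}-a_n)\leq0$. If $a_{n+1}-a_n\leq-\eps<0$ infinitely often, then $M_{n+1}\geq M_n$ would imply that $\min\X$ stochastically dominates $\min\X+\eps$, which is impossible. Hence $a_{n+1}-a_n\to0$ along a subsequence.

Let $\X'$ be obtained from $\X$ by one step of the branching random walk. For $\varphi\in\cH$, the function $z\mapsto-\log\E\exp(-\crochet{z+\Z(1),\varphi})$ again belongs to $\cH$. Passing to the limit along our subsequence, we see that $\X'$ has the same law as $\X$. As $\min\X'\geq\min\X$, these minima coincide a.s. The left-most atom of $\X$ has finite multiplicity, so $\Z(1)$ must have an atom at $0$ a.s. But then $\X'\geq\X$, and equality in law gives $\X'=\X$ a.s. This contradicts $\psi(0)>0$.
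\end{proof}

\appendix
\section{Appendix: Some recurring notation}
\begin{itemize}
\item $\cW$ is the set of non-zero non-decreasing $w:\R\to[0,1]$ with $w\leq C\e^{t\bullet}$ for some $t>1$. We write $w_n=T^nw$ and $u=\mathbf 1_{[0,\infty)}$.
\item $\mu$ is the intensity of $\Z(1)$ weighted by $\e^{-\bullet}$.
\item $\P^w_{n,x}$ is the law of the $w$-spine $(\xi_n,\ldots,\xi_0)$ started from $\xi_n=x$.
\item $\cL^w_\delta$ is the set of $(n,x)$ with $n\geq1/\delta$, $|x|\leq\delta n$ and $w_n(x)\leq\delta$. The notation $(n,x)\to\partial$ means that $(n,x)$ eventually lies in each of these sets.
\item $\cM_r$ is the space of counting measures $\x$ on $\R$ with $\crochet{\x,\e^{-r\bullet}}<\infty$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Aid} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.
\bibitem{ABBS} E. A\"id\'ekon, J. Berestycki, \'E. Brunet and Z. Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157 (2013), 405--451.
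\bibitem{AW} S. E. Alm and J. C. Wierman. Inequalities for means of restricted first-passage times in percolation theory. \emph{Combin. Probab. Comput.} 8 (1999), 307--315.
\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40 (2012), 2069--2105.
\bibitem{ABK} L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013), 535--574.
\bibitem{BHM} J. Barral, Y. Hu and T. Madaule. The minimum of a branching random walk outside the boundary case. \emph{Bernoulli} 24 (2018), 801--841.
\bibitem{BY} J. Bertoin and H. Yang. Scaling limits of branching random walks and branching stable processes. arXiv:2103.07404.
\bibitem{BHR} A. Bhattacharya, R. S. Hazra and P. Roy. Branching random walks, stable point processes and regular variation. \emph{Stochastic Process. Appl.} 128 (2018), 182--210.
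\bibitem{Big76} J. D. Biggins. The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.} 8 (1976), 446--459.
\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Fixed points of the smoothing transform: the boundary case. \emph{Electron. J. Probab.} 10 (2005), 609--631.
\bibitem{BD} \'E. Brunet and B. Derrida. A branching random walk seen from the tip. \emph{J. Stat. Phys.} 143 (2011), 420--446.
\bibitem{CL} L. Chataignier and L. Luo. Upper moderate deviation probabilities for the maximum of a branching random walk. arXiv:2601.08766.
\bibitem{CR} B. Chauvin and A. Rouault. KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees. \emph{Probab. Theory Related Fields} 80 (1988), 299--314.
\bibitem{Chen} X. Chen. A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. \emph{Adv. Appl. Probab.} 47 (2015), 741--760.
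\bibitem{CGS} X. Chen, C. Garban and A. Shekhar. The fixed points of branching Brownian motion. \emph{Probab. Theory Related Fields} 185 (2023), 839--884.
\bibitem{CH} X. Chen and H. Hou. Minimum and extremal process for a branching random walk outside the boundary case. arXiv:2601.07129.
\bibitem{CE} K. L. Chung and P. Erd\H{o}s. Probability limit theorems assuming only the first moment I. \emph{Mem. Amer. Math. Soc.} 6 (1951).
\bibitem{Ham} J. M. Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2 (1974), 652--680.
\bibitem{Kin} J. F. C. Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} 3 (1975), 790--801.
\bibitem{Lyo} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer (1997), 217--221.
\bibitem{Mad} T. Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30 (2017), 27--63.
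\bibitem{MM} P. Maillard and B. Mallein. On the branching convolution equation $\mathcal E=\mathcal Z\circledast\mathcal E$. arXiv:2106.02544.
\bibitem{Res} S. I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer (1987).
\end{thebibliography}

\end{document}
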